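\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{example}{Example}

\title{A Short Proof of Equilibrium Existence\\ in a Network Game of Dynamic Traffic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cao, Chen, Chen and Wang proved that a subgame perfect equilibrium exists when atomic players travel through first-in-first-out queues to a common destination, choose their next edge at every vertex, and have ties broken by priorities on edges. We give a short, self-contained proof of their theorem. The equilibrium is read off from a greedy packing of sets of edge-time pairs, and the packing takes no account of the queuing rule. One exchange, made inside a single queue, shows that the packing obeys the rule anyway. Subgame perfection then holds because a greedy scan is unaffected by deleting items that it rejects. The proof covers infinitely many players and several origins, and it extends to networks with directed cycles.
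\end{abstract}

\section{Introduction}

In most routing games over time, a traveller commits to a path before setting out. Cao, Chen, Chen and Wang \cite{cccw17} let travellers observe the traffic and decide again at every crossing. Their main theorem states that the resulting game has a subgame perfect equilibrium (SPE) in pure strategies. Backward induction does not give this, since moves are simultaneous and the game may be infinite. The purpose of this paper is to prove the theorem more simply.

\subsection{Model}

Players enter a finite acyclic network over an infinite horizon of discrete time, and each wants to reach the common destination as early as possible. Every edge serves one waiting player per time step, in order of arrival. Players who arrive together are ranked by the edges they came from. A player who has just been served chooses his next edge, knowing the history of play.

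\subsection{Results}

\paragraph{SPE existence.} We prove Theorem~1 of \cite{cccw17} in full, allowing several origins and requiring no uniform bound on the inflow.

The original proof has three parts. An algorithm repeatedly computes the earliest arrival times of all unrouted players against the traffic of those already routed, and traces a path backwards from the destination. An induction over the players, with an analysis of the first place where one could be delayed, shows that these paths are \emph{iteratively dominating}: no player routed later can get ahead of one routed earlier. Finally, the outputs of the algorithm at successive configurations have to be shown to agree, also after a deviation.

Our proof computes no arrival times and needs no domination lemma. It rests on two choices.
\begin{itemize}
\item[-] We select among \emph{timetables with arbitrary waiting}, subject only to disjointness. The queuing rule then has to be checked for just one queue and one time step, which a single exchange does (Lemma~\ref{lem:step}).
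\item[-] A timetable includes its owner's \emph{past} and has a weight that never changes. As play proceeds, the list of timetables only loses entries, and this makes the selections at successive histories agree (Lemma~\ref{lem:persist}).
\end{itemize}

\paragraph{Properties of the SPE.} Iterative domination, resistance to coalitions and the Markov property are also established in \cite{cccw17}. Here they are short consequences of the construction. We also remove the assumption of acyclicity. None of this is needed for the existence proof.

\subsection{Related literature}

The closest work is \cite{cccw17} and its journal version \cite{cccw21}. Our comparisons and numbered references are to the arXiv text of the former, and we know of no earlier proof of the theorem by another method. We claim no novelty for the equilibrium itself. Routing players greedily, comparing paths backwards from the destination, and splicing one player's path onto another's all come from \cite{cccw17}, and our weights encode their comparison rule. What is new is the formulation as a packing and the verification that it permits.

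Routing players one at a time is also the standard way to obtain Nash equilibria when paths are chosen in advance \cite{hmrt11,whk14,sst18,sw17,ssv18}. Edge-time pairs are the arcs of the time-expanded networks of Ford and Fulkerson \cite{ff58}. The insensitivity of a choice rule to rejected items is familiar in matching theory as the irrelevance of rejected contracts \cite{as13}. Ismaili \cite{i18} studies the complexity of adaptive routing games with several destinations. No result from these papers is used in our proofs.

\bigskip
Section~\ref{sec:model} defines the game, and Section~\ref{sec:exist} contains the whole existence proof. Section~\ref{sec:prop} derives the further properties, and Section~\ref{sec:end} concludes.

\section{The Model}\label{sec:model}

As in \cite{cccw17}, all edges have unit capacity and unit transit time. The reduction to this case is by duplicating and subdividing edges.

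\subsection{Dynamic traffic}

Let $G=(V,E)$ be a finite acyclic directed multigraph with a destination $d$ that can be reached from every vertex. Time takes the values $0,1,2,\ldots$. Each player $i$ has a \emph{release time} $r_i\ge0$ and a private \emph{entry edge} $a_i\notin E$, whose head is his origin in $V\setminus\{d\}$. Only finitely many players have the same release time. At each vertex $v$, the incoming edges, entry edges included, are linearly ordered by $\prec_v$, with higher priority first.

\paragraph{Traffic regulation.} Write $Q_e^t$ for the queue on edge $e$ at time $t$. Player $i$ is outside the network before time $r_i$, and at time $r_i$ he is alone on $a_i$. At each time $t$, the first player of every nonempty queue $Q^t_e$ is \emph{served}. If $e$ ends at $d$, he leaves the network at time $t+1$. Otherwise he chooses an edge $e'\in E$ out of the head $v$ of $e$ and belongs to $Q_{e'}^{t+1}$. All these choices are simultaneous. Players who are not served stay on their edges in the same order. The newcomers to $e'$ line up behind them, ordered by $\prec_v$ applied to the edges they came from.

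Every queue is finite and $G$ is acyclic, so every player eventually leaves.

\paragraph{The single-origin game.} The game of \cite{cccw17} is the case of one origin $o$ and bounded inflow. There, a player due at $o$ at time $r$ approaches along an auxiliary path, on which he neither waits nor chooses. Take $r_i=r-1$, and let $a_i$ be a private copy of the last edge of that path, inheriting its priority. Histories, strategies and latencies in the two descriptions then correspond exactly.

\subsection{Extensive form game $\Gamma$}

The \emph{configuration} $c_t$ is the list of all queues at time $t$. A \emph{history} at time $r$ is a sequence $h=(c_0,\ldots,c_r)$ generated by the above rules, and a \emph{play} is an infinite such sequence. A \emph{strategy} $\sigma_i$ specifies a choice for $i$ at every history at which he has to choose. His \emph{latency} $t_i(\sigma|h)$ is the time at which he leaves if the profile $\sigma$ is played from $h$ on.

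\begin{definition}
A profile $\sigma$ is an \emph{SPE} of $\Gamma$ if $t_i(\sigma|h)\le t_i(\sigma_i',\sigma_{-i}|h)$ for every history $h$, every player $i$ who has not yet left, and every strategy $\sigma_i'$ of $i$.
\end{definition}

\section{Existence of SPE}\label{sec:exist}

The idea is to regard each opportunity of being served as an indivisible item, and to hand out these items greedily in bundles that lead to $d$.

\paragraph{Slots.} A \emph{slot} is a pair $(e,t)$ with $e\in E$ and $t\ge0$, or a pair $(a_i,r_i)$. A player \emph{uses} $(e,t)$ if he is served on $e$ at time $t$. In any play, each slot is used by at most one player.

Fix a linear order of all edges that extends every $\prec_v$. There are finitely many slots at each time, so we can number the slots $1,2,\ldots$, first by time and then by this order. Let $n(s)$ be the number of slot $s$. The queuing rule says:
\begin{itemize}
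\item[(F)] If two players are in the same queue, the last slot that the one in front used before joining it has a smaller number than the corresponding slot of the one behind.
\end{itemize}

\paragraph{Routes.} A \emph{route} of player $i$ is a set of slots
\[
T=\{(e_0,t_0),\ldots,(e_k,t_k)\},\qquad (e_0,t_0)=(a_i,r_i),\qquad t_0<\cdots<t_k,
\]
where $e_0\cdots e_k$ is a path ending at $d$. We read it as a timetable. It \emph{places} $i$ on $e_0$ at time $t_0$, on $e_\ell$ at the times $t_{\ell-1}<t\le t_\ell$ for $1\le \ell\le k$, and outside the network at all other times. The waiting times are arbitrary. The slots that a player uses in a play form a route, which we say he \emph{travels}.

The \emph{weight} of $T$ is $w(T)=\sum_{s\in T}2^{n(s)}$. Of two distinct routes, the heavier is the one containing the highest-numbered slot in which they differ. In particular, a heavier route never ends at an earlier time.

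\paragraph{Candidates.} A route is a \emph{candidate} at $h=(c_0,\ldots,c_r)$ if, at each time $t\le r$, it places its owner where $c_t$ has him, that is, on the same edge or outside the network. Positions within queues are ignored.

\begin{observation}\label{ob}
Let $h$ be a history at time $r$, and let $U_i$ be the set of slots that $i$ has used before time $r$.
\begin{itemize}
\item[(a)] A candidate at an extension of $h$ is a candidate at $h$.
\item[(b)] In any candidate of $i$ at $h$, the slots of time less than $r$ are exactly those of $U_i$.
\item[(c)] A candidate at $h$ that contains $(e,r)$ belongs to a player in $Q_e^r$.
\end{itemize}
\end{observation}

Parts (a) and (c) are immediate. For (b), note that a player uses $(e,t)$ exactly when he is on $e$ at time $t$ but not at time $t+1$, and that a route contains $(e,t)$ exactly when it places him in this way.

\begin{center}
\fbox{\parbox{0.9\textwidth}{\textbf{The scan at $h$.} List the candidates at $h$ of all players, whether released or not, by increasing weight. Go through the list, and \emph{accept} a route if it is disjoint from all routes accepted before it.}}
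\end{center}

The scan is well defined because the weights are distinct positive integers. Each accepted route is the lightest candidate disjoint from all routes accepted before it. All routes of $i$ contain $(a_i,r_i)$, so at most one of them is accepted. Call it $T_i(h)$, and call its weight $w_i(h)$. If there is none, put $w_i(h)=\infty$; we shall see that this never happens.

\paragraph{The profile $\sigma^*$.} When $i$ has to choose at $h$, he takes the edge that follows his current edge on $T_i(h)$. If $w_i(h)=\infty$, he takes the first edge of a fixed shortest path to $d$.

\begin{lemma}\label{lem:step}
If $T_i(h)$ exists and $i$ follows $\sigma^*$ at $h$, then $T_i(h)$ is a candidate at the next history, whatever the other players do.
\end{lemma}

\begin{proof}
Let $h$ be at time $r$. We must check that $T_i(h)$ places $i$ correctly at time $r+1$. This is clear if $i$ is outside the network or on $a_i$ at time $r$. So let $i\in Q_e^r$ with $e\in E$, and let $f$ be the first player in this queue.

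Let $T$ be the first accepted route that belongs to a player in $Q_e^r$, and let $j$ be that player. By Observation~\ref{ob}(b),
\[
T=U_j\cup\{(e,t)\}\cup S,
\]
where $t\ge r$ and $S$ consists of the slots of $T$ after time $t$. Then
\[
T'=U_f\cup\{(e,r)\}\cup S
\]
is a candidate of $f$. Any route accepted before $T$ belongs to a player outside $Q_e^r$. It therefore avoids $U_f$ and $(e,r)$, by Observation~\ref{ob}(b) and (c). It also avoids $S$, since $T$ was accepted. Hence $w(T)\le w(T')$.

Suppose that $T\ne T'$. If $t>r$, the highest-numbered slot in which they differ is $(e,t)$. If $t=r$, then $j\ne f$, and by (F) that slot is the last one of $U_j$. In both cases it lies in $T$, so $w(T)>w(T')$, a contradiction.

Thus $T=T'$, which means that $T_f(h)$ exists and contains $(e,r)$. If $i=f$, then $i$ is served at time $r$ and moves on as his route prescribes. If $i\ne f$, then $T_i(h)$ avoids $(e,r)$, because accepted routes are disjoint. So it keeps $i$ on $e$ at time $r+1$, as does the queue.
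\end{proof}

\begin{lemma}\label{lem:persist}
Let $h$ be a history, let $W$ be a positive integer or $\infty$, and let $D=\{i: w_i(h)<W\}$. Consider any play through $h$ in which the players of $D$ follow $\sigma^*$ from $h$ on. Then each $i\in D$ travels $T_i(h)$, and every other player travels a route of weight at least $W$.
\end{lemma}

\begin{proof}
We claim that at every history of the play from $h$ on, the accepted routes of weight less than $W$ are exactly the routes $T_i(h)$, $i\in D$. This holds at $h$. Suppose that it holds at $g$, and let $g'$ be the next history. By Observation~\ref{ob}(a), the list at $g'$ arises from the list at $g$ by deletions. By Lemma~\ref{lem:step}, none of the routes $T_i(h)$, $i\in D$, is deleted. So below weight $W$ only rejected routes are deleted. A rejected route has no effect on the scan, so the claim holds at $g'$.

Now take any player, and a history of the play beyond $h$ at which he has left. His only candidate there is the route he travelled. By Observation~\ref{ob}(b) it meets no candidate of another player, so it is accepted. The claim now gives both conclusions.
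\end{proof}

\begin{theorem}\label{thm:spe}
The profile $\sigma^*$ is an SPE of $\Gamma$.
\end{theorem}

\begin{proof}
Fix a history $h$, and let everybody follow $\sigma^*$ from $h$ on. No route has infinite weight, so Lemma~\ref{lem:persist} with $W=\infty$ shows that every player $i$ has an accepted route $T_i(h)$ and travels it.

Now let $i$ alone switch to an arbitrary strategy, and apply Lemma~\ref{lem:persist} with $W=w_i(h)$. Since $i\notin D$, all players of $D$ still follow $\sigma^*$. So $i$ travels a route of weight at least $w_i(h)$, and such a route ends no earlier than $T_i(h)$.
\end{proof}

The two essential features of the model both enter in the exchange of Lemma~\ref{lem:step}. The common destination allows $f$ to take over $S$, and priorities on edges give (F). Existence can fail with priorities on players \cite[Example~2]{cccw17} or with several destinations \cite{i18}.

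\begin{example}
Let $G$ have the edges $x=od$, $y=ov$ and $z=vd$, with $z\prec_d x$. Two players are released at time $0$ with origin $o$, and $a_1\prec_o a_2$. The first scan accepts $\{(a_1,0),(x,1)\}$ and $\{(a_2,0),(y,1),(z,2)\}$. If player~1 deviates to $y$, his accepted route is deleted from the list. The next scan gives him the heavier route $\{(a_1,0),(y,1),(z,2)\}$, and player~2 is pushed back to $\{(a_2,0),(y,2),(z,3)\}$. A deviation can thus disturb routes heavier than the deviator's, but by Lemma~\ref{lem:persist} never lighter ones.
\end{example}

\section{Properties of the SPE}\label{sec:prop}

\subsection{Domination, coalitions and the Markov property}

For a history $h$, let $\Gamma^n(h)$ be the normal form game in which every player who has not left commits to a path to $d$. The path starts with his current edge, or with his entry edge if he has not been released. A profile is a \emph{strong} equilibrium if no nonempty set of players has a joint deviation that strictly benefits all its members.

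\begin{corollary}\label{cor}
Let $h$ be a history at time $r$.
\begin{itemize}
\item[(i)] \emph{Iterative domination.} Fix a player $i$, and suppose that the players of $D=\{j:w_j(h)<w_i(h)\}$ follow $\sigma^*$ from $h$ on. Whatever the others do, no player outside $D$ reaches a vertex of $T_i(h)$ after time $r$ either earlier than $T_i(h)$ does, or at the same time by an edge of higher priority. If $i$ also follows $\sigma^*$, he travels $T_i(h)$.
\item[(ii)] \emph{Strong equilibrium.} The profile $\sigma^*$ is a strong equilibrium of the subgame at $h$, and the paths that it induces form a strong equilibrium of $\Gamma^n(h)$.
\item[(iii)] \emph{Markov property.} The choices of $\sigma^*$ at $h$ depend only on the current queues and the schedule of remaining releases.
\end{itemize}
\end{corollary}

\begin{proof}
(i) The last sentence is Lemma~\ref{lem:persist} with $W=w_i(h)+1$. Suppose that some $j\notin D$ reaches a vertex by a slot $s'$ of time at least $r$, while $T_i(h)$ reaches it by a slot $s$ with $n(s')<n(s)$. Take the slots that $j$ uses up to and including $s'$, followed by the slots of $T_i(h)$ after $s$. This is a candidate at $h$, and it is lighter than $T_i(h)$. Its first part avoids the accepted routes of $D$, since those are travelled by other players in the same play. Its second part avoids them too. This contradicts the acceptance of $T_i(h)$.

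(ii) Let $i$ be the member of a deviating set with the least $w_i(h)$. By Lemma~\ref{lem:persist} with $W=w_i(h)$, he does not gain. In $\Gamma^n(h)$, let the players of $D$ follow $\sigma^*$ in place of their committed paths. By the same lemma they still traverse those paths, so the play is unchanged and the argument applies again.

(iii) Players who have left do not affect the scan. For the others, a candidate is determined by its owner and its \emph{future part}, the set of its slots of time at least $r$. The possible future parts depend only on the stated data. Two candidates intersect exactly when they have the same owner or their future parts intersect. If their future parts differ, these decide which is lighter. If two distinct candidates have the same future part, their owners are in the same queue, and by (F) the one in front has the lighter route. Finally, the order of the slots is unchanged by a shift of time.
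\end{proof}

Part (i) with $i$ himself as the deviator shows that he reaches each vertex of his path as early as he can. It also shows that in equilibrium, a player who passes a vertex ahead of another has the lighter route, and so leaves no later. These are the earliest-arrival and global first-in-first-out properties of \cite{cccw17}.

\subsection{Networks with cycles}

Now allow $G$ to have directed cycles, but no loops and no edges out of $d$. We still assume that $d$ can be reached from every vertex. A player who never leaves has infinite latency.

\begin{theorem}
In this setting too, $\Gamma$ has an SPE.
\end{theorem}

\begin{proof}
Let routes run along walks, and define $\sigma^*$ as before. Consecutive edges of a walk are distinct, so Observation~\ref{ob}, Lemma~\ref{lem:step} and the claim in the proof of Lemma~\ref{lem:persist} hold unchanged. By that claim, $T_i(h)$ remains a candidate forever for each $i\in D$, so $i$ travels it. As before, any other player who leaves travels a route of weight at least $W$.

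For $W=\infty$, a player outside $D$ never has an accepted route. Under $\sigma^*$ he therefore moves closer to $d$ with every choice and eventually leaves, which is impossible since his route would have infinite weight. So every player travels $T_i(h)$ under $\sigma^*$. For $W=w_i(h)$, a deviating player $i$ either never leaves or travels a route at least as heavy as $T_i(h)$.
\end{proof}

\section{Concluding remarks}\label{sec:end}

We have derived the existence theorem of \cite{cccw17} from one exchange in a queue and the stability of a greedy scan. The proof is constructive, since every player's route is accepted after finitely many steps. The scan is not meant as an efficient algorithm, and for efficient computation of Nash equilibria we refer to \cite{cccw21}. We have not revisited the other theorems of \cite{cccw17}, which concern arbitrary Nash equilibria and the lengths of queues. It would be interesting to know whether a scan in a different order gives an equally short proof that every Nash equilibrium of the normal form game is the outcome of an SPE.

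\end{document}
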